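\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\HH{\mathscr{H}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\B{\mathbb{B}}
\def\Sp{\mathbb{S}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\ov{\overline}
\def\wt{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Reverse Carleson measures for arbitrary symbols]{Reverse Carleson measures for $\HH(b)$ spaces with arbitrary symbol}
\author{Claude}
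\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the reverse Carleson measures for the de Branges--Rovnyak space $\HH(b)$, with the best constant, for every symbol $b$ on the unit disk, inner functions included, and for every non-inner symbol on the unit ball of $\C^d$. We also show that the reproducing kernel thesis for direct Carleson measures can fail when $b$ is non-extreme.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the de Branges--Rovnyak space $\HH(b)$, the Hilbert space of analytic functions on the open unit ball $\B$ of $\C^d$ with reproducing kernel
$$k^b_\lambda(z):=(1-\ov{b(\lambda)}b(z))\,k_\lambda(z),\qquad k_\lambda(z):=\frac{1}{(1-\langle z,\lambda\rangle)^d}.$$
The symbol $b$ is any analytic map from $\B$ into the open unit disk $\D$. We write $m$ for normalized Lebesgue measure on the unit sphere $\Sp$. In the classical case $d=1$ we have $\B=\D$, and $\Sp$ is the unit circle $\T$. If $b$ is inner, that is, $|b|=1$ almost everywhere on $\Sp$, then $\HH(b)$ is the model space $K_b:=H^2\ominus bH^2$. When $d=1$, the symbol $b$ is \emph{non-extreme} if $\log(1-|b|)\in L^1(m)$.

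Let $M_+(\B^-)$ be the set of finite positive Borel measures on the closed ball, and let $\A$ be the algebra of continuous functions on $\B^-$ which are analytic in $\B$. The norms of $\HH(b)$ and $L^2(\mu)$ are denoted by $\|\cdot\|_b$ and $\|\cdot\|_\mu$.

\begin{Definition}\label{defRC}
For $\mu\in M_+(\B^-)$, let $c(b,\mu)$ be the supremum of the numbers $c\ge0$ for which
\begin{equation}\label{RC}
c\,\|f\|_b^2\le\|f\|_\mu^2
\end{equation}
holds for all $f\in\HH(b)\cap\A$. We call $\mu$ a \emph{reverse Carleson measure} for $\HH(b)$ if $c(b,\mu)>0$.
\end{Definition}

This is the test class used in \cite{AM19,HMNO}. Blandign\`eres, Fricain, Gaunard, Hartmann and Ross \cite{BFGHR} use a larger one. They call a function \emph{$\mu$-admissible} if it has non-tangential limits $\mu$-almost everywhere on the boundary, and they test \eqref{RC} on the set $\HH(b)_\mu$ of $\mu$-admissible functions in $\HH(b)$. Their main theorem describes the reverse Carleson measures when $d=1$ and $b$ is non-extreme and $\mu$-admissible. We remove these hypotheses and find the constant. There are two cases, according to whether or not $b$ is inner.

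To state the first result, extend $b$ to $\Sp$ by its radial limit where this exists, and by $0$ elsewhere. Define the \emph{Berezin transform} of $\mu$ and the \emph{Carleson windows} by
$$\wt\mu(\lambda):=\frac{\|k_\lambda\|_\mu^2}{k_\lambda(\lambda)},\qquad S(\zeta,\delta):=\{z\in\B^-:|1-\langle z,\zeta\rangle|<\delta\},$$
where $\lambda\in\B$, $\zeta\in\Sp$ and $0<\delta\le1$.

\begin{Theorem}\label{ThmA}
Let $d\ge1$ and suppose that $b$ is not inner. Let $\mu\in M_+(\B^-)$, let $h$ be the density of the absolutely continuous part of $\mu|\Sp$, and let $c>0$. The following are equivalent:
\begin{enumerate}
\item The inequality \eqref{RC} holds for every $f\in\HH(b)\cap\A$;
\item The set $\HH(b)_\mu$ is dense in $\HH(b)$, and \eqref{RC} holds for every $f\in\HH(b)_\mu$;
\item We have $|b|<1$ almost everywhere on $\Sp$, and \eqref{RC} holds for $f=k^b_\lambda$, $\lambda\in\B$;
\item We have $(1-|b(\lambda)|^2)\,\wt\mu(\lambda)\ge c$ for every $\lambda\in\B$;
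\item Every window $S=S(\zeta,\delta)$ satisfies $\int_S(1-|b|^2)\,d\mu\ge c\,m(S\cap\Sp)$;
\item We have $(1-|b|^2)h\ge c$ almost everywhere on $\Sp$.
\end{enumerate}
In particular,
$$c(b,\mu)=\essinf_{\Sp}\,(1-|b|^2)h=\inf_{\B}\,(1-|b|^2)\,\wt\mu .$$
\end{Theorem}

\begin{Corollary}\label{CorA}
If $b$ is not inner, then $\HH(b)$ has a reverse Carleson measure if and only if $(1-|b|)^{-1}\in L^1(m)$.
\end{Corollary}

Here is how this compares with earlier work. The Hardy space case is due to Hartmann, Massaneda, Nicolau and Ortega-Cerd\`a \cite{HMNO} on the disk and to Doubtsov \cite{Dou} on the ball. On the disk, Aleman and Malman \cite{AM19} proved that there are no reverse Carleson measures when $b$ is extreme and not inner, which answered a question from \cite{BFGHR}. They also showed that, for non-extreme $b$, the measure $(1-|b|^2)^{-1}dm$ is essentially the smallest one, if there is any. So for $d=1$ what Theorem \ref{ThmA} adds is the exact constant and a single proof for all non-inner $b$. For $d\ge2$, the best result we know of is Doubtsov's \cite{Dou} necessary condition $1-|b|^2\lesssim(1-|b|^2)^2h$, for $\mu$-admissible $b$. This condition says nothing on the set where $|b|=1$, and Remark \ref{Rkernel} shows that the kernels $k_\lambda^b$ cannot detect the obstruction coming from that set.

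We turn to the remaining case on the disk, where $b=\theta$ is inner. Let $\E$ be the $L^2$ space of the measure $(1-|w|^2)\,d\mu(w)$. We attach to $\mu$ two analytic functions on $\D$, one scalar and one with values in $\E$:
\begin{equation}\label{HPhi}
H(z):=\int_{\D^-}\frac{1+\bar wz}{1-\bar wz}\,d\mu(w),\qquad \Phi(z)(w):=\frac{z}{1-\bar wz}.
\end{equation}
They satisfy $\wt\mu=\re H-\|\Phi\|_\E^2$. Our second theorem says that $\mu$ is a reverse Carleson measure for $K_\theta$ exactly when this expression can be made bounded below, by a positive constant, by changing $H$ and $\Phi$ modulo $\theta$.

\begin{Theorem}\label{ThmB}
Let $\theta$ be a non-constant inner function on $\D$, let $\mu\in M_+(\D^-)$, and let $c\ge0$. The following are equivalent:
\begin{enumerate}
\item We have $c\|f\|_2^2\le\|f\|_\mu^2$ for every $f\in K_\theta\cap\A$;
\item There are $G\in H^{1/2}$ and $\Psi\in H^2(\E)$ such that
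$$\re(H+\theta G)-\|\Phi+\theta\Psi\|_\E^2\ge c\quad\text{on }\D;$$
\item The bounded $\C\oplus\E$-valued function
$$\beta:=\frac{1}{1+H}\big(1+2c-H,\ 2\sqrt{1+c}\;\Phi\big)$$
satisfies $\dist\big(\beta,\theta H^\infty(\C\oplus\E)\big)\le1$.
\end{enumerate}
In particular,
$$c(\theta,\mu)=\max_{G,\Psi}\ \inf_{\D}\ \Big(\re(H+\theta G)-\|\Phi+\theta\Psi\|_\E^2\Big).$$
\end{Theorem}

Nothing is assumed about $\theta$, and $\mu$ need not be a Carleson measure. If $\mu$ is carried by $\T$, then $\E=\{0\}$ and $\re H$ is the Poisson integral $P[\mu]$, so (2) becomes
$$P[\mu]+\re(\theta G)\ge c.$$

Several special cases were understood before. Volberg \cite{Vol} treated bounded weights on $\T$, and Aleksandrov \cite{Al96} described the isometric measures. Ortega-Cerd\`a and Seip \cite{OS} described the real sampling sequences for the Paley--Wiener space. For interpolating sequences there is a distance criterion in the style of Hru\v{s}\v{c}\"ev, Nikolskii and Pavlov \cite{HNP}, recalled in Example \ref{ExToep}. Sufficient conditions in terms of windows appear in \cite{BFGHR13}; see also the survey \cite{FHR}. For a Carleson measure carried by $\T$, Theorem \ref{ThmB} is close to the theorem of Baranov, Bessonov and Kapustin \cite{BBK} that a non-negative truncated Toeplitz operator is given by a positive measure. We know of no earlier characterization for general $\theta$ and $\mu$. Our proof rests on the vector form of Sarason's interpolation theorem. The new ingredients are the function $\Phi$, which accounts for the mass inside the disk, and a regularization which handles unbounded embeddings.

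Following \cite{BFGHR}, we call $\mu$ a \emph{Carleson measure} for $\HH(b)$ if $\HH(b)_\mu=\HH(b)$ and $\|f\|_\mu\lesssim\|f\|_b$ on $\HH(b)$. It is suggested in \cite[Section 5]{BFGHR} that, for non-extreme $b$, this can be tested on the reproducing kernels. The identity behind Theorem \ref{ThmB} lets us transfer the model space counterexample of Nazarov and Volberg \cite{NV} to that setting.

\begin{Theorem}\label{ThmC}
There are a non-extreme symbol $b$ on $\D$ and a measure $\mu\in M_+(\D^-)$ such that $b$ is $\mu$-admissible and $\|k_\lambda^b\|_\mu\lesssim\|k_\lambda^b\|_b$ for $\lambda\in\D$, but $\mu$ is not a Carleson measure for $\HH(b)$.
\end{Theorem}

\section{Some background on $\HH(b)$ spaces}

We use $\langle\cdot,\cdot\rangle_2$ and $\|\cdot\|_2$ for $L^2=L^2(m)$ and its subspace $H^2$. The Toeplitz operator with symbol $\phi$ is $T_\phi$, so that $T_{\bar\phi}k_\lambda=\ov{\phi(\lambda)}k_\lambda$ for $\phi\in H^\infty$. We put $\|\mu\|:=\mu(\B^-)$ and, on $\Sp$,
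$$\Delta:=(1-|b|^2)^{1/2},\qquad Z_b:=\{\Delta>0\}.$$

The following facts can be found in \cite[Chapters 5 and 6]{Ru}. For a complex measure $\nu$ on $\Sp$, the invariant Poisson integral
$$P[\nu](\lambda):=\frac1{k_\lambda(\lambda)}\int_\Sp|k_\lambda|^2\,d\nu$$
has radial limits equal to the density of the absolutely continuous part of $\nu$ almost everywhere. We write $P[\psi]$ when $d\nu=\psi\,dm$. The sets $S(\zeta,\delta)\cap\Sp$ have measure comparable to $\delta^d$, and the Lebesgue differentiation theorem holds for them. Every $F\in H^{1/2}$ satisfies
\begin{equation}\label{logsub}
\log|F|\le P\big[\log\max(|F|,\varepsilon)\big]\quad\text{on }\B,\qquad\varepsilon>0.
\end{equation}
In particular, $F\equiv0$ if $F$ vanishes on a subset of $\Sp$ of positive measure. Finally, Cauchy transforms of measures on $\Sp$ belong to $H^{1/2}$, with quasi-norm controlled by the total variation.

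Let $\A'$ be the space of continuous conjugate-linear functionals on $\A$. For $\ell\in\A'$ put $\widehat\ell(\lambda):=\ell(k_\lambda)$. The kernels $k_\lambda$ span a dense subspace of $\A$, so $\widehat\ell$ determines $\ell$. By the Hahn--Banach theorem, $\widehat\ell$ is the Cauchy transform of a measure of total variation $\|\ell\|$. Hence
\begin{equation}\label{Kolm}
\|\widehat\ell\|_{H^{1/2}}\lesssim\|\ell\|.
\end{equation}

The next lemma is the easy half of a standard model of $\HH(b)$; compare \cite{AM17,Sa}. We prove it because we need it on the ball.

\begin{Lemma}\label{Lmodel}
Suppose that $f\in H^2$, $v\in L^2$, and $\bar bf+\Delta v$ is orthogonal to $H^2$. Then $f\in\HH(b)$ and $\|f\|_b^2\le\|f\|_2^2+\|v\|_2^2$. In particular, if $\Delta>0$ almost everywhere, $f\in H^2$ and $f/\Delta\in L^2$, then $f\in\HH(b)$ and
\begin{equation}\label{upper}
\|f\|_b\le\|f/\Delta\|_2.
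\end{equation}
\end{Lemma}

\begin{proof}
Let $p=\sum a_jk_{\lambda_j}$ be a finite sum and let $q=T_{\bar b}p$. Then $p-bq=\sum a_jk^b_{\lambda_j}$, and
\begin{equation}\label{normk}
\|p-bq\|_b^2=\langle p-bq,p\rangle_2=\|p\|_2^2-\|q\|_2^2=\|p-bq\|_2^2+\|\Delta q\|_2^2.
\end{equation}
By hypothesis,
$$\sum\bar a_jf(\lambda_j)=\langle f,p\rangle_2=\langle f,p-bq\rangle_2-\langle v,\Delta q\rangle_2.$$
By \eqref{normk}, the modulus of this sum is at most
$$(\|f\|_2^2+\|v\|_2^2)^{1/2}\Big\|\sum a_jk^b_{\lambda_j}\Big\|_b.$$
The first assertion now follows from the Riesz representation theorem. For the second, take $v=-\bar bf/\Delta$.
\end{proof}

Note that \eqref{normk} also shows that $\HH(b)$ is contractively contained in $H^2$.

\section{A preliminary observation about continuous functions}

Both of our main theorems depend on knowing which functionals vanish on $\HH(b)\cap\A$. The proof below follows the duality method of Aleksandrov \cite{Al81}, in the form given to it by Aleman and Malman \cite{AM17}, and includes the Khinchin--Ostrowski argument. We arrange it so that no inner--outer factorization is needed.

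\begin{Proposition}\label{Pann}
Let $d\ge1$ and let $b$ be any symbol. If $\ell\in\A'$ vanishes on $\HH(b)\cap\A$, then there is a $\varphi\in H^{1/2}$ such that $\widehat\ell=b\varphi$ on $\B$ and $\Delta\varphi=0$ almost everywhere on $\Sp$.
\end{Proposition}

\begin{proof}
Regard $\A'\oplus L^2$ as the conjugate dual of the separable Banach space $\A\oplus L^2$, and consider the subspace
$$\mathcal S:=\{(\ell,g)\in\A'\oplus L^2:\ \widehat\ell=b\varphi\text{ and }g=\Delta\varphi\text{ for some }\varphi\in H^{1/2}\}.$$
We claim that $\mathcal S$ is weak-$*$ closed. By the Krein--\v{S}mulian theorem it is enough to consider sequences.

Suppose then that $(\ell_n,g_n)\in\mathcal S$, with associated functions $\varphi_n$, and that $(\ell_n,g_n)\to(\ell,g)$ weak-$*$. The sequence is bounded in norm. Passing to convex combinations of tails, and then to a subsequence, we may assume that $g_n\to g$ in $L^2$ and almost everywhere. On $\Sp$ we have $|\varphi_n|\le|\widehat\ell_n|+|g_n|$, so $(\varphi_n)$ is bounded in $H^{1/2}$ by \eqref{Kolm}. After taking a further subsequence, $\varphi_n$ converges locally uniformly to some $\varphi\in H^{1/2}$. Clearly $\widehat\ell=b\varphi$, and $g=0$ almost everywhere off $Z_b$.

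It remains to see that $\varphi=g/\Delta$ on $Z_b$, where we know that $\varphi_n\to g/\Delta$ almost everywhere. Fix $n$ and $\varepsilon>0$. The functions
$$v_k:=\log\max(|\varphi_n-\varphi_k|,\varepsilon)$$
are bounded in $L^2$, so a subsequence has a weak limit $v$. On $Z_b$ this limit must agree with the pointwise limit $\log\max(|\varphi_n-g/\Delta|,\varepsilon)$. Applying \eqref{logsub} to $\varphi_n-\varphi_k$ and letting $k\to\infty$ along the subsequence, we get $\log|\varphi_n-\varphi|\le P[v]$ on $\B$. Taking radial limits gives
$$|\varphi_n-\varphi|\le\max(|\varphi_n-g/\Delta|,\varepsilon)\quad\text{almost everywhere on }Z_b.$$
Let $\varepsilon\to0$ and then $n\to\infty$. This gives $\varphi=g/\Delta$ on $Z_b$ and proves the claim.

Now let $\ell$ vanish on $\HH(b)\cap\A$, and suppose that $(\ell,0)\notin\mathcal S$. Then some $(f,v)\in\A\oplus L^2$ is annihilated by $\mathcal S$ and has $\ell(f)\ne0$. For each $\varphi\in H^2$ the pair $(\langle b\varphi,\cdot\rangle_2,\Delta\varphi)$ belongs to $\mathcal S$, so
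$$\langle b\varphi,f\rangle_2+\langle\Delta\varphi,v\rangle_2=0.$$
Thus $\bar bf+\Delta v\perp H^2$, and $f\in\HH(b)\cap\A$ by Lemma \ref{Lmodel}. This contradicts $\ell(f)\neq0$.
\end{proof}

\begin{Corollary}\label{Cdense}
If $b$ is not inner, then $\HH(b)\cap\A$ is uniformly dense in $\A$.
\end{Corollary}

\begin{proof}
The function $\varphi$ in Proposition \ref{Pann} vanishes on $Z_b$, which has positive measure. Hence $\varphi\equiv0$ and $\ell=0$.
\end{proof}

\section{The reverse Carleson measure result for non-inner symbols}

We first check that only the absolutely continuous part of $\mu$ survives at the boundary.

\begin{Lemma}\label{Lbdry}
Let $\rho:=\mu-h\,m$. There is a sequence $r_n\uparrow1$ such that, for almost every $\zeta\in\Sp$,
$$\wt\rho(r_n\zeta)\to0\qquad\text{and}\qquad(1-r_n)^{-d}\rho(S(\zeta,1-r_n))\to0.$$
\end{Lemma}

\begin{proof}
The Berezin transform of $\rho|\Sp$ is the Poisson integral of a singular measure, so it has radial limit $0$ almost everywhere. For $\rho_0:=\rho|\B$, Fubini's theorem and dominated convergence give
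$$\int_\Sp\wt{\rho_0}(r\zeta)\,dm(\zeta)=\int_\B\frac{(1-r^2)^d}{(1-r^2|z|^2)^d}\,d\rho_0(z)\to0,\qquad r\to1.$$
Hence $\wt{\rho_0}(r_n\zeta)\to0$ almost everywhere along some sequence. Finally, $|1-r\langle z,\zeta\rangle|\le2(1-r)$ for $z\in S(\zeta,1-r)$, and so
$$(1-r)^{-d}\rho(S(\zeta,1-r))\le4^d\,\wt\rho(r\zeta).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
We will show that (6) implies (2), (3) and (5), that $(2)\Rightarrow(1)\Rightarrow(4)$, and that each of (3), (4) and (5) implies (6).

Assume (6). Then $|b|<1$ almost everywhere, and (5) is immediate. Since $\Delta^{-2}\le h/c$, the estimate \eqref{upper} gives
$$c\|f\|_b^2\le\int_\Sp|f|^2h\,dm,\qquad f\in\HH(b).$$
This proves (3) and the inequality in (2). Moreover $\Delta^{-2}\in L^1$, so $H^\infty\subset\HH(b)$. By \eqref{upper} and dominated convergence, the dilates $z\mapsto k^b_\lambda(rz)$ tend to $k_\lambda^b$ in $\HH(b)$ as $r\to1$. Thus $\A$, which is contained in $\HH(b)_\mu$, is dense in $\HH(b)$, and (2) holds.

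The implication $(2)\Rightarrow(1)$ is clear. Assume (1). Then
$$c\|f\|_b^2\le\|\mu\|\,\|f\|_\infty^2,\qquad f\in\HH(b)\cap\A.$$
By Corollary \ref{Cdense}, each $f\in\A$ is the uniform limit of a sequence in $\HH(b)\cap\A$, and this sequence is Cauchy in $\HH(b)$. Therefore $\A\subset\HH(b)$, and \eqref{RC} holds on all of $\A$. We may now test it on the Cauchy kernel $k_\lambda$. Since $k_\lambda(\lambda)=\langle k_\lambda,k_\lambda^b\rangle_b$, we find
$$c\,k_\lambda(\lambda)^2\le c\,\|k_\lambda\|_b^2\,\|k_\lambda^b\|_b^2\le\|k_\lambda\|_\mu^2\,(1-|b(\lambda)|^2)\,k_\lambda(\lambda),$$
which is (4).

For the remaining implications we use the sequence $r_n$ of Lemma \ref{Lbdry}. Since $\wt\mu=P[h]+\wt\rho$, putting $\lambda=r_n\zeta$ in (4) and letting $n\to\infty$ gives (6). Putting $\delta=1-r_n$ in (5) and using the Lebesgue differentiation theorem gives (6) as well. Finally, dividing the inequality in (3) by $k_\lambda(\lambda)$, we get
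\begin{multline*}
c(1-|b(\lambda)|^2)\le4\wt\rho(\lambda)+P[h](\lambda)\\
-2\re\big(\ov{b(\lambda)}P[bh](\lambda)\big)+|b(\lambda)|^2P[|b|^2h](\lambda).
\end{multline*}
With $\lambda=r_n\zeta$ and $n\to\infty$, this becomes $c\Delta^2\le\Delta^4h$ almost everywhere. As $\Delta>0$ almost everywhere, (6) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorA}]
Condition (6) and $h\in L^1$ force $\Delta^{-2}\in L^1$. Conversely, if $\Delta^{-2}\in L^1$, then $d\mu=\Delta^{-2}dm$ satisfies (6) with $c=1$.
\end{proof}

\begin{Remark}\label{Rkernel}
The requirement $|b|<1$ in (3) cannot be dropped. Suppose that $0<m(Z_b)<1$ and $\int_{Z_b}\Delta^{-2}dm<\infty$, and let $d\mu=(1+\chi_{Z_b}\Delta^{-2})\,dm$. On $\Sp$ we have $|1-\ov{b(\lambda)}b|\ge\Delta^2/2$. Hence \eqref{normk} yields
$$\|k_\lambda^b\|_b^2\le\|k_\lambda^b\|_2^2+\|\Delta k_\lambda\|_2^2\le4\|k_\lambda^b\|_\mu^2,\qquad\lambda\in\B.$$
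Yet by Corollary \ref{CorA} this space has no reverse Carleson measure.
\end{Remark}

\section{An analogous condition for inner symbols}

From now on $d=1$, and $H$ and $\Phi$ are given by \eqref{HPhi}. Put $x=\bar wz$ and $y=w\bar\lambda$, and note that
$$\frac12\Big(\frac{1+x}{1-x}+\frac{1+y}{1-y}\Big)-\frac{\bar\lambda z(1-|w|^2)}{(1-x)(1-y)}=\frac{1-\bar\lambda z}{(1-x)(1-y)}.$$
Integrating with respect to $\mu$, we obtain the basic identity
\begin{equation}\label{basic}
\frac{H(z)+\ov{H(\lambda)}}2-\langle\Phi(z),\Phi(\lambda)\rangle_\E=(1-\bar\lambda z)\,\langle k_\lambda,k_z\rangle_\mu .
\end{equation}
In particular $\re H-\|\Phi\|_\E^2=\wt\mu\ge0$.

Fix $c\ge0$ and let $\F:=\C\oplus\E$. For $t>0$ put $\gamma:=4t(1+tc)$ and
\begin{equation}\label{cayley}
u_t:=\frac1{1+tH},\qquad\beta_t:=\big(2(1+tc)u_t-1,\ \sqrt\gamma\,u_t\Phi\big).
\end{equation}
The function $u_t$ is outer and bounded by $1$, and $|u_t|^2\|\Phi\|_\E^2\le1/t$. Hence $\beta_t\in H^\infty(\F)$. The first coordinate of $\beta_t$ equals $u_t(1+2tc-tH)$, so $\beta_1$ is the function $\beta$ of Theorem \ref{ThmB}. Expanding gives
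\begin{multline}\label{cayleyid}
1-\langle\beta_t(z),\beta_t(\lambda)\rangle_\F\\
=\gamma\,u_t(z)\ov{u_t(\lambda)}\Big(\frac{H(z)+\ov{H(\lambda)}}2-\langle\Phi(z),\Phi(\lambda)\rangle_\E-c\Big).
\end{multline}
This identity is purely algebraic. It remains true for any other pair of functions in place of $(H,\Phi)$ for which \eqref{cayley} makes sense.

Choose an orthonormal basis of $\F$ consisting of $(1,0)$ and a basis of $\E$. For $\alpha\in H^\infty(\F)$ with coordinates $\alpha_j$, and $g\in H^2$, write
$$\|T_{\bar\alpha}g\|^2:=\sum_j\|T_{\bar\alpha_j}g\|_2^2\le\|\alpha\|_\infty^2\|g\|_2^2.$$
We will use the following form of the theorems of Sarason \cite{Sa67} and Page \cite{Page}: for inner $\theta$,
\begin{equation}\label{nehari}
\min_{\eta\in H^\infty(\F)}\|\alpha+\theta\eta\|_\infty=\sup\{\|T_{\bar\alpha}g\|:g\in K_\theta,\ \|g\|_2\le1\}.
\end{equation}

In general $H^2$ does not embed into $L^2(\mu)$. The next lemma supplies bounded substitutes for the embedding. Its proof uses a rank one perturbation of the kind introduced by Clark \cite{Clark}.

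\begin{Lemma}\label{LV}
For each $t>0$ there is a bounded operator $V_t:H^2\to L^2(\mu)$ with $V_tk_\lambda=\ov{u_t(\lambda)}k_\lambda$ for $\lambda\in\D$. It satisfies
\begin{equation}\label{formid}
\|g\|_2^2-\|T_{\bar\beta_t}g\|^2=\gamma\big(\|V_tg\|_\mu^2-c\|T_{\bar u_t}g\|_2^2\big),\qquad g\in H^2.
\end{equation}
Moreover, for every $f\in\A$ we have $V_tf\to f$ in $L^2(\mu)$ as $t\to0$.
\end{Lemma}

\begin{proof}
Define $V_t$ on the linear span of the $k_\lambda$ by the stated formula. Multiplying \eqref{cayleyid} by $k_\lambda(z)$ and using \eqref{basic}, we get \eqref{formid} for $g$ in this span. It follows that $V_t$ is bounded, and \eqref{formid} extends to $H^2$ by continuity.

Let $\tau:=2t/(1+t\|\mu\|)$, and define $M_t$ on $L^2(\mu)$ by
$$(M_t\xi)(w):=w\xi(w)-\tau\int_{\D^-}z\xi(z)\,d\mu(z).$$
This is multiplication by $w$ followed by the operator $I-\tau\langle\cdot,1\rangle_\mu1$. Since $\tau\|\mu\|<2$, both are contractions. The function $(I-\bar\lambda M_t)k_\lambda$ is the constant
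$$1+\tau\int_{\D^-}\frac{\bar\lambda z}{1-\bar\lambda z}\,d\mu(z)=1+\frac\tau2\big(\ov{H(\lambda)}-\|\mu\|\big)=\frac{1+t\ov{H(\lambda)}}{1+t\|\mu\|}.$$
Consequently $f(M_t)1=(1+t\|\mu\|)V_tf$ for $f=k_\lambda$, and hence for $f$ in the span of these kernels. By von Neumann's inequality,
$$\|V_tf\|_\mu\le\|\mu\|^{1/2}\|f\|_\infty,$$
first on the span and then, by density, on $\A$. This bound is uniform in $t$, and $V_tk_\lambda\to k_\lambda$ as $t\to0$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
For $t>0$ consider the condition
\begin{equation}\label{Dt}
\dist(\beta_t,\theta H^\infty(\F))\le1.
\end{equation}
By \eqref{nehari} and \eqref{formid}, it is equivalent to
\begin{equation}\label{Pt}
c\|T_{\bar u_t}g\|_2^2\le\|V_tg\|_\mu^2,\qquad g\in K_\theta.
\end{equation}
We will prove that (1) holds if and only if \eqref{Pt} holds for all $t>0$, and that for each fixed $t$ the condition \eqref{Dt} is equivalent to (2). Since (3) is \eqref{Dt} with $t=1$, this gives the three equivalences.

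Suppose that \eqref{Pt} holds for all $t$, and let $f\in K_\theta\cap\A$. As $t\to0$, we have $u_t\to1$ boundedly almost everywhere, so $T_{\bar u_t}f\to f$ in $H^2$. Also $V_tf\to f$ in $L^2(\mu)$ by Lemma \ref{LV}. Thus (1) holds.

Conversely, assume (1) and fix $t$. Let $\Gamma$ be the closure of $\{(f,f):f\in K_\theta\cap\A\}$ in $H^2\oplus L^2(\mu)$. Every $(f_1,f_2)\in\Gamma$ satisfies $c\|f_1\|_2^2\le\|f_2\|_\mu^2$. So it is enough to show that $(T_{\bar u_t}g,V_tg)\in\Gamma$ for $g\in K_\theta$. Let $(v,\xi)\perp\Gamma$, and define $\ell\in\A'$ by
$$\ell(f):=\langle v,f\rangle_2+\langle\xi,f\rangle_\mu.$$
Then $\ell$ vanishes on $K_\theta\cap\A$, and Proposition \ref{Pann} gives $\widehat\ell=\theta\varphi$ with $\varphi\in H^{1/2}$. The function $F:=u_tv+V_t^*\xi\in H^2$ satisfies
$$F(\lambda)=u_t(\lambda)v(\lambda)+\langle\xi,V_tk_\lambda\rangle_\mu=u_t(\lambda)\widehat\ell(\lambda).$$
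Hence $F=\theta u_t\varphi$, where $u_t\varphi\in H^{1/2}\cap L^2=H^2$. For $g\in K_\theta$ it follows that
$$\langle v,T_{\bar u_t}g\rangle_2+\langle\xi,V_tg\rangle_\mu=\langle F,g\rangle_2=0.$$
This proves \eqref{Pt}.

Next we fix $t$, write $u=u_t$, and show that (2) implies \eqref{Dt}. Let $H'=H+\theta G$ and $\Phi'=\Phi+\theta\Psi$. Since $\re H'\ge0$, we can form $u'$ and $\beta'$ from $(H',\Phi')$ as in \eqref{cayley}, and $|u'|\le1$. By (2) and \eqref{cayleyid} with $z=\lambda$, we have $\|\beta'\|_\infty\le1$. Moreover
$$u'-u=-\theta\,tGuu',\qquad u'\Phi'-u\Phi=\theta\,(u'\Psi-tGu'\,u\Phi).$$
Recall that $u\Phi$ is bounded. Thus $\beta'-\beta_t=\theta\eta$, where every coordinate of $\eta$ lies in $H^{1/2}$. The boundary values of $\eta$ are bounded in the norm of $\F$. By Smirnov's theorem $\eta\in H^\infty(\F)$, and \eqref{Dt} follows.

Finally, assume \eqref{Dt}. By \eqref{nehari} there is an $\eta=(\eta_0,\eta_1)\in H^\infty(\C\oplus\E)$ such that $\beta'=\beta_t+\theta\eta$ satisfies $\|\beta'\|_\infty\le1$. Put
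$$\kappa:=\frac{\eta_0}{2(1+tc)},\qquad u':=u+\theta\kappa.$$
The first coordinate of $\beta'$ is $2(1+tc)u'-1$, so $\re u'\ge0$. Also $u'\not\equiv0$, because $u$ is outer and $\theta$ is not constant. Hence $u'$ is outer. Define
$$G:=-\frac{\kappa}{t\,uu'},\qquad\Psi:=\frac{1}{u'}\Big(\frac{\eta_1}{\sqrt\gamma}-\kappa\Phi\Big),$$
and let $H'=H+\theta G$ and $\Phi'=\Phi+\theta\Psi$. Then $1+tH'=1/u'$ and $\sqrt\gamma\,u'\Phi'=\sqrt\gamma\,u\Phi+\theta\eta_1$. In other words, $\beta'$ is obtained from $(H',\Phi')$ by \eqref{cayley}. Now \eqref{cayleyid} gives
$$\re H'-\|\Phi'\|_\E^2\ge c\quad\text{on }\D.$$

It remains to check that $G$ and $\Psi$ lie in the stated spaces. The functions $H$ and $H'$ have non-negative real part, so they belong to $H^{1/2}$. The functions $\|\Phi\|_\E^2$ and $\|\Phi'\|_\E^2$ have harmonic majorants, so $\Phi,\Phi'\in H^2(\E)$. Since $u$ and $u'$ are outer, $G$ and the coordinates of $\Psi$ belong to the Smirnov class. On $\T$ we have $|G|=|H'-H|$ and $\|\Psi\|_\E=\|\Phi'-\Phi\|_\E$. Therefore $G\in H^{1/2}$ and $\Psi\in H^2(\E)$, which proves (2).

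The formula for $c(\theta,\mu)$ follows, since (1) holds with $c=c(\theta,\mu)$. This number is finite because $K_\theta\cap\A$ is dense in $K_\theta\neq\{0\}$ by Aleksandrov's theorem \cite{Al81}.
\end{proof}

If $\mu$ is a Carleson measure for $K_\theta$, then (1) extends to all of $K_\theta$ by density. The Carleson measures for $K_\theta$ were characterized by Lacey, Sawyer, Shen, Uriarte-Tuero and Wick \cite{LSSUW}. Together with their result, Theorem \ref{ThmB} describes all measures for which $\|f\|_\mu\asymp\|f\|_2$ on $K_\theta$. Here is the discrete case.

\begin{Corollary}
Let $(\lambda_n)\subset\D$ be such that the normalized kernels $k^\theta_{\lambda_n}/\|k^\theta_{\lambda_n}\|_2$ form a Bessel sequence in $K_\theta$. They form a frame with lower bound $c>0$ if and only if $\mu=\sum_n\|k^\theta_{\lambda_n}\|_2^{-2}\delta_{\lambda_n}$ satisfies condition (2), or equivalently condition (3), of Theorem \ref{ThmB}.
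\end{Corollary}

\begin{proof}
The Bessel property says that $\|f\|_\mu\lesssim\|f\|_2$ on $K_\theta$. Since $|k_0^\theta|\ge1-|\theta(0)|$, it also shows that $\mu$ is finite. Now apply Theorem \ref{ThmB}.
\end{proof}

\section{Examples}

We begin by showing that the vector correction $\Psi$ is needed.

\begin{Example}
Let $\theta(z)=z^n$ and let $\mu$ be rotation invariant. Then $H\equiv\|\mu\|$ and $\Phi(z)=\sum_{k\ge0}\bar w^kz^{k+1}$, where the functions $\bar w^k$ are orthogonal in $\E$. Take $G=0$, and choose $\Psi$ so as to delete the terms with $k\ge n-1$. Then
$$\re H-\|\Phi+\theta\Psi\|_\E^2\ge\|\mu\|-\sum_{k=0}^{n-2}\int|w|^{2k}(1-|w|^2)\,d\mu=\int|w|^{2n-2}\,d\mu.$$
The function $f=z^{n-1}$ shows that this is exactly $c(\theta,\mu)$. On the other hand, if $\Psi=0$, then averaging (2) over the circles $|z|=r$ and letting $r\to1$ gives $c\le\mu(\T)$, whatever $G$ may be.
\end{Example}

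In the next example the correction $G$ is built from information about the size of the measure.

\begin{Example}
Fix $\varepsilon\in(0,1)$ and let $\Omega:=\{z\in\D:|\theta(z)|<\varepsilon\}$. By a theorem of Carleson \cite{Car}, there is a constant $C_\varepsilon\ge1$ such that
$$\dist(\psi,\theta H^\infty)\le C_\varepsilon\sup_\Omega|\psi|,\qquad\psi\in H^\infty.$$
(The theorem is proved there for finite Blaschke products. It passes to all inner functions by normal families and Frostman's theorem.) Let $d\mu=h\,dm$, and suppose that for some $M>0$,
\begin{equation}\label{entropy}
P[\log(1+Mh)]\ge\log(2C_\varepsilon)\quad\text{on }\Omega.
\end{equation}
We claim that $c(\theta,\mu)\ge1/M$.

Let $\psi$ be the outer function with modulus $(1+Mh)^{-1}$. By \eqref{entropy} there is an $\eta\in H^\infty$ with $\|\psi-\theta\eta\|_\infty\le1/2$. On $\T$ we then have
$$\re(\theta\eta/\psi)\ge1-\tfrac12(1+Mh).$$
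So $G:=2\eta/(M\psi)\in H^1$ satisfies $h+\re(\theta G)\ge1/M$ on $\T$. Taking Poisson integrals gives condition (2) of Theorem \ref{ThmB}, and the claim follows.

If $h\le1$ and $P[h]\ge\delta>0$ on $\Omega$, then $\log(1+Mh)\ge h\log(1+M)$, so \eqref{entropy} holds with $M=(2C_\varepsilon)^{1/\delta}$. This is the sufficiency part of Volberg's theorem \cite{Vol}. Condition \eqref{entropy} applies to unbounded weights as well.
\end{Example}

Our last example, which is classical (see \cite{HNP}), explains why a distance to $\theta H^\infty$ appears in the answer.

\begin{Example}\label{ExToep}
Let $B$ be an interpolating Blaschke product with zeros $\lambda_n$, and let $\mu=\sum(1-|\lambda_n|^2)\delta_{\lambda_n}$. The normalized kernels at the $\lambda_n$ form a Riesz basis of $K_B$, so
$$\|f\|_\mu^2\asymp\|f\|_2^2-\|T_{\bar B}f\|_2^2,\qquad f\in H^2.$$
By \eqref{nehari}, $\mu$ is a reverse Carleson measure for $K_\theta$ if and only if $\dist(B,\theta H^\infty)<1$, that is, if and only if $T_{\bar\theta B}$ is left invertible. Every description of the reverse Carleson measures for model spaces must therefore decide the left invertibility of these Toeplitz operators.
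\end{Example}

\section{Direct embeddings and the reproducing kernel thesis}

The key point here is that the direct kernel test places no restriction on a measure if we are free to choose the non-extreme symbol.

\begin{Lemma}\label{Lb0}
Let $\mu\in M_+(\D^-)$. Suppose either that $\mu$ is a singular measure on $\T$, or that $\mu|\T\ll m$. Then there is a non-extreme, $\mu$-admissible symbol $b_0$ such that $\|k_\lambda^{b_0}\|_\mu\le\|k_\lambda^{b_0}\|_{b_0}$ for all $\lambda\in\D$.
\end{Lemma}

\begin{proof}
In the first case let $b_0:=H/(2+H)$. Then
$$1-|b_0|^2=|1-b_0|^2(1+\re H),$$
so $b_0$ is non-extreme. Since $\mu$ is singular, $\re H\to\infty$ non-tangentially $\mu$-almost everywhere, and so $b_0\to1$ at those points. Hence
$$\|k_\lambda^{b_0}\|_\mu^2=|1-b_0(\lambda)|^2\,\frac{\re H(\lambda)}{1-|\lambda|^2}\le\|k_\lambda^{b_0}\|_{b_0}^2.$$

In the second case every function in $H^2$ is $\mu$-admissible. Let $a_0$ be the outer function with $|a_0|^2=(1+|H|^2)^{-1}$ on $\T$, and put $b_0:=Ha_0$. Then $b_0\in H^\infty$ and $|a_0|^2+|b_0|^2=1$ on $\T$, so $b_0$ is non-extreme. By \cite[Chapter IV]{Sa} (see also \cite[Section 2]{BFGHR}), the Cauchy kernels span a dense subspace of $\HH(b_0)$, and
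$$\|f\|_{b_0}^2=\|f\|_2^2+\|f^+\|_2^2,\qquad\text{where }T_{\bar b_0}f=T_{\bar a_0}f^+.$$
In particular $k_\lambda^+=\ov{H(\lambda)}k_\lambda$. The kernel $\langle\Phi(z),\Phi(\lambda)\rangle_\E\,k_\lambda(z)$ is positive semi-definite. So for $f$ in the span of the Cauchy kernels, \eqref{basic} gives
$$\|f\|_\mu^2\le\re\langle f^+,f\rangle_2\le\tfrac12\|f\|_{b_0}^2.$$
A sequence which converges in $\HH(b_0)$ converges in $H^2$, and so has a subsequence converging $\mu$-almost everywhere. By Fatou's lemma, $\|f\|_\mu^2\le\frac12\|f\|_{b_0}^2$ for all $f\in\HH(b_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Nazarov and Volberg \cite{NV} constructed an inner function $\theta$ and a measure $\nu\in M_+(\D^-)$ such that $\theta$ is $\nu$-admissible and $\|k_\lambda^\theta\|_\nu\lesssim\|k_\lambda^\theta\|_2$ for $\lambda\in\D$, but $\nu$ is not a Carleson measure for $K_\theta$. Split $\nu$ into the singular part of $\nu|\T$ and the rest. Both pieces pass the kernel test, and at least one of them is not a Carleson measure for $K_\theta$. Call that piece $\mu$.

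Take $b_0$ from Lemma \ref{Lb0} and set $b:=\theta b_0$. Then $b$ is non-extreme and $\mu$-admissible, and
$$k_\lambda^b=k_\lambda^\theta+\ov{\theta(\lambda)}\,\theta\,k_\lambda^{b_0}.$$
Therefore
$$\|k_\lambda^b\|_\mu^2\lesssim\|k_\lambda^\theta\|_2^2+|\theta(\lambda)|^2\|k_\lambda^{b_0}\|_{b_0}^2=k^b_\lambda(\lambda)=\|k_\lambda^b\|_b^2.$$
On the other hand, if $f\in K_\theta$ then $\bar bf\perp H^2$. By Lemma \ref{Lmodel}, $f\in\HH(b)$ and $\|f\|_b\le\|f\|_2$. If $\mu$ were a Carleson measure for $\HH(b)$, it would thus be one for $K_\theta$, which it is not.
\end{proof}

\section{A closing remark}

Theorems \ref{ThmA} and \ref{ThmB} determine $c(b,\mu)$ for every symbol and every measure on the disk. We point out three limits of these results. First, the criterion for inner symbols is analytic rather than geometric, as Example \ref{ExToep} leads one to expect. Second, we have shown that Definition \ref{defRC} agrees with the definition in \cite{BFGHR} when $b$ is not inner, and when $b$ is inner and $\mu$ is a Carleson measure for $K_b$. For inner $b$ and other measures, Theorem \ref{ThmB} concerns continuous test functions only, and we do not characterize the validity of \eqref{RC} on all of $\HH(b)_\mu$. Third, the proof of Theorem \ref{ThmB} relies on the one-variable formula \eqref{nehari}, so the case of inner symbols with $d\ge2$ is left open.

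\end{document}
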